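\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hypo}[thm]{Hypothesis}
\newtheorem*{claim1}{Claim 1}
\newtheorem*{claim2}{Claim 2}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\def\A{\mathcal{A}}
\def\G{\Gamma}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\cay}{Cay}
\DeclareMathOperator{\rad}{rad}
\newcommand{\sg}[1]{\langle {#1}\rangle}

\begin{document}
\title[Unstable circulant graphs of order $2p^e$]
{A short proof of the classification of unstable circulant graphs of order $2p^e$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph $\G$ is unstable if $\G\times K_2$ has automorphisms outside
$\aut(\G)\times\Z_2$. Hujdurovi\'c and Kov\'acs classified the connected
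non-bipartite unstable circulant graphs of order $2p^e$, $p$ an odd prime, by way
of a theorem on Schur rings over $\Z_{2n}\times\Z_2$, $n$ odd. We give short proofs
of both results. They use only the first properties of Schur rings. In particular,
they need neither P\"oschel's classification of Schur rings over cyclic $p$-groups
nor Muzychuk's isomorphism criterion for circulant graphs.
\end{abstract}
\maketitle

\section{Introduction}

We work with finite groups and with finite graphs without loops or multiple edges.
The \emph{canonical double cover} $\G\times K_2$ of a graph $\G$ has two vertices
$(v,0)$ and $(v,1)$ for each vertex $v$ of $\G$, and $(u,0)$ is joined to $(v,1)$
whenever $u$ is adjacent to $v$. The automorphisms of $\G$ act on the first
coordinate and $\Z_2$ acts on the second. Following \cite{MSZ}, we call $\G$
\emph{stable} if the resulting group $\aut(\G)\times\Z_2$ is all of
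$\aut(\G\times K_2)$, and \emph{unstable} if it is not.

For a group $H$ and an inverse-closed set $S\subseteq H\setminus\{1\}$, the
\emph{Cayley graph} $\cay(H,S)$ is the graph on $H$ in which $x$ and $y$ are
adjacent when $yx^{-1}\in S$. It is a \emph{circulant graph} if $H$ is cyclic.
Wilson~\cite{W} gave several constructions of unstable circulant graphs.
Classifications are known for odd order \cite{FH,WM}, order twice a prime
\cite{HMWa}, valency at most $7$ \cite{HMWb}, order twice an odd prime power
\cite{HK}, and square-free order \cite{B}.

Our aim is to simplify the proof of the classification for order $2p^e$, due to
Hujdurovi\'c and Kov\'acs~\cite{HK}. We keep their translation of the problem into
the language of Schur rings (S-rings), which is explained in
Section~\ref{sec:S}. The following notation is fixed for the three theorems below:
\begin{equation}\label{eq:G}
G=H\times\sg{a},\quad H=H_0\times\sg{b},\quad \sg{a}\cong\sg{b}\cong\Z_2,\quad
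H_0\cong\Z_n,\quad n>1\text{ odd}.
\end{equation}

In Section~\ref{sec:1} we prove the S-ring theorem \cite[Theorem~1.4]{HK}, on which
\cite{B} also depends, in a slightly more explicit form.

\begin{thm}\label{main1}
Let $\A$ be an S-ring over $G$ with $\underline{H}\in\A$, and let $T$ be its basic
set containing $a$. If $P\le\sg{T}$ has odd prime order, then $X\cap H_0a$ is a
union of $P$-cosets for every basic set $X$. In particular, unless $T=\{a\}$ or
$T=\{a,ab\}$, the radicals of the non-empty sets $X\cap H_0a$ have non-trivial
intersection.
\end{thm}

Section~\ref{sec:2} deals with the case $T=\{a,ab\}$ when $n$ is a prime power.

\begin{thm}\label{main2}
Let $n=p^e$, where $p$ is an odd prime, and let $\A$ be an S-ring over $G$ such
that $\underline{H}\in\A$ and $\{a,ab\}$ is a basic set. Then there is a
permutation $\psi$ of $H$ such that, for all $x,y\in H$, the elements $yx^{-1}a$
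and $y^\psi(x^\psi)^{-1}ab$ lie in the same basic set.
\end{thm}

The classification is deduced from these two theorems in Section~\ref{sec:3}.

\begin{thm}[{\cite[Theorem~1.5]{HK}}]\label{main3}
Let $n=p^e$, where $p$ is an odd prime and $e\ge1$, and let $\cay(H,S)$ be
connected and non-bipartite. Then $\cay(H,S)$ is unstable precisely when at least
one of the following holds.
\begin{enumerate}[(1)]
\item $e>1$ and $(S\cap H_0)h=S\cap H_0$ for some $h\in H_0\setminus\{1\}$.
\item $\cay(H,S)\cong\cay(H,Sb)$.
\end{enumerate}
\end{thm}

The proof in \cite{HK} rests on four substantial results: the decomposition
theorems of Somlai and Muzychuk~\cite{SM}, Wielandt's theorem on primitive S-rings
\cite[Theorem~25.4]{Wbook}, P\"oschel's classification of S-rings over cyclic
$p$-groups~\cite{P}, and Muzychuk's isomorphism criterion~\cite{M}. We use none of
them. We also need no quotient S-rings and no list of the possible sets $T$.
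Theorem~\ref{main1} comes from taking powers modulo primes and one double count.
Theorem~\ref{main2} comes from the identity $px=(1+p)x-x$ and an explicit formula
for $\psi$.

\begin{rem}
Several ingredients are borrowed. The set $D(X)$ of Section~\ref{sec:1}, the
product $\underline{X}\cdot\underline{D(X)^{-1}}$ with its double count, and the
use of $T^{[p]}$ all occur in \cite[Section~5]{HK}. Witte Morris~\cite{WM} used
powers modulo primes to settle the case of odd order. Lemma~\ref{L4} is an analogue
of the conditions that link consecutive layers in P\"oschel's classification. The
permutation $\psi$ comes, as in \cite{HK}, from a generalised multiplier in the
sense of \cite{M}. The sufficiency of (1) and (2) in Theorem~\ref{main3} is due to
\cite{W} and \cite[Proposition~3.7]{HMWa}, respectively.
\end{rem}

\section{Schur rings}\label{sec:S}

In this section $G$ is any group. For $X\subseteq G$ put
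$\underline{X}=\sum_{x\in X}x\in\Z G$. All the facts collected here are classical,
see \cite[Chapter~IV]{Wbook}.

\begin{defi}
Suppose that $G$ is partitioned so that $\{1\}$ is a class and the inverse of each
class is a class. If the $\Z$-span $\A$ of the elements $\underline{X}$, $X$ a
class, is closed under multiplication, then $\A$ is an \emph{S-ring} over $G$. The
classes are its \emph{basic sets}. A union of basic sets is an \emph{$\A$-set},
and a subgroup that is an $\A$-set is an \emph{$\A$-subgroup}.
\end{defi}

\begin{thm}[Schur; see {\cite[Theorem~24.1]{Wbook}}]\label{Schur}
If a group $A$ of permutations of $G$ contains all right translations
$g_r\colon x\mapsto xg$, then the orbits of the stabiliser $A_1$ are the basic
sets of an S-ring over $G$.
\end{thm}

Now let $G$ be abelian and let $\A$ be an S-ring over $G$. The coefficients of an
element of $\A$ are constant on each basic set, so any condition on the
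coefficient defines an $\A$-set. Consequently, if $X$ and $Y$ are $\A$-sets, then
so are $XY$ and $\sg{X}$. So is the \emph{radical}
$\rad(X)=\{g\in G: Xg=X\}$, which consists of the elements with coefficient $|X|$
in $\underline{X}\cdot\underline{X^{-1}}$. If $L$ is an $\A$-subgroup, then the
coefficient of $x$ in $\underline{X}\cdot\underline{L}$ is $|X\cap Lx|$. Hence
\begin{equation}\label{eq:cap}
\text{the non-empty intersections of a basic set with the $L$-cosets have equal size.}
\end{equation}

Let $q$ be a power of a prime $p$. Then
$\underline{X}^{\,q}\equiv\sum_{x\in X}x^q\pmod p$. Therefore, for every $\A$-set
$X$,
$$
X^{[q]}=\big\{g\in G : |\{x\in X: x^q=g\}|\not\equiv0\!\!\pmod p\big\}
$$
is an $\A$-set. Note that a permutation of $G$ that takes $\A$-sets to $\A$-sets
permutes the basic sets. By the above, this applies to $x\mapsto x^p$ when
$p\nmid|G|$. Composing such maps gives \emph{Schur's multiplier theorem}: if
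$\gcd(m,|G|)=1$, then $x\mapsto x^m$ permutes the basic sets.

\section{Proof of Theorem~\ref{main1}}\label{sec:1}

The following assumptions hold in this section and the next.

\begin{hypo}
The group $G$ is as in \eqref{eq:G}, and $\A$ is an S-ring over $G$ with
$\underline{H}\in\A$. The basic sets containing $a$ and $ab$ are $T$ and $T'$,
respectively. The $\A$-subgroup generated by all $\A$-sets contained in $H_0$ is
denoted by $K$.
\end{hypo}

Each basic set lies in $H$ or in $Ha$. For $X\subseteq Ha$ we write
$$
X=X_0a\cup X_1ab\quad(X_0,X_1\subseteq H_0),\qquad
D(X)=(X_0\setminus X_1)\cup(X_1\setminus X_0).
$$
We need two lemmas.

\begin{lem}\label{L1}
Let $X\subseteq Ha$ be an $\A$-set and let $D=D(X)$.
\begin{enumerate}[(1)]
\item $D$ is an $\A$-set. Thus $D\subseteq K$, and $X_0$ and $X_1$ agree outside
$K$.
\item If $D=\emptyset$, then $X_0\sg{a,b}$ is an $\A$-set.
\item $|X\cap Dy|$ equals $|X_0\setminus X_1|$ for $y\in T$, and
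$|X_1\setminus X_0|$ for $y\in T'$.
\item If $\emptyset\ne X\subseteq H_0c$, where $c\in\{a,ab\}$, then $Kc$ is an
$\A$-set.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a power $q>1$ of $2$ with $q\equiv1\pmod n$. Then $x\mapsto x^q$ is the
projection of $G$ onto $H_0$, so $D=X^{[q]}$. This proves (1).

If $D=\emptyset$, then $\underline{X}=\underline{X_0}\,(a+ab)$ and
$\underline{X}^{\,q}=2^{q-1}\underline{X_0}^{\,q}(1+b)$. The elements whose
coefficient is not divisible by $2^q$ form the set $X_0\sg{b}$. Its union with $X$
is $X_0\sg{a,b}$, which proves (2).

The number $|X\cap Dy|$ is the coefficient of $y$ in
$\underline{X}\cdot\underline{D^{-1}}\in\A$, so it is constant on $T$ and on $T'$.
Evaluating it at $a$ and at $ab$ gives (3). In (4) we have $X=Dc$, so $Kc=KX$.
\end{proof}

\begin{lem}\label{L2}
Let $P\le H_0$ have prime order $p$. If $P\le\sg{T}$, then $P\le\rad(T_0)$. If
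$P\le\sg{T'}$, then $P\le\rad(T'_1)$.
\end{lem}

\begin{proof}
Let $P\le\sg{T}$. The $\A$-subgroup $\sg{T^{[p]}}$ consists of $p$th powers of
elements of $\sg{T}$, so it is smaller than $\sg{T}$. It therefore does not contain
$a$. Each element of $H_0a$ has $n$th power $a$, so $T^{[p]}\cap H_0a=\emptyset$.
The map $x\mapsto x^p$ sends $H_0a$ into itself, and its fibres are the $P$-cosets
because $H_0$ is cyclic. Thus $T$ meets each $P$-coset in $H_0a$ in $0$ or $p$
elements. The second statement follows by exchanging $a$ and $ab$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
If $T\not\subseteq\{a,ab\}$, then $\sg{T}$ is not a $2$-group, so the last
assertion follows from the first. Let $P\le\sg{T}$ have odd prime order $p$, and
let $X\subseteq Ha$ be a basic set with $X_0\ne\emptyset$. We must show that
$P\le\rad(X_0)$.
\medskip

\noindent\textbf{Case 1.} $X_1\subseteq X_0$.
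\medskip

Here $D=D(X)=X_0\setminus X_1$. If $D=\emptyset$, then by Lemma~\ref{L1}(2) the
radical of $X_0\sg{a,b}$ is an $\A$-subgroup. It contains $a$, hence $\sg{T}$,
hence $P$, and so $X_0P=X_0$. If $D\ne\emptyset$, then Lemma~\ref{L1}(3) shows that
the non-empty $\A$-set $DT$ lies in $X$. Thus $X=DT$ and $X_0=DT_0$, and
Lemma~\ref{L2} applies.
\medskip

\noindent\textbf{Case 2.} $X_1\not\subseteq X_0$.
\medskip

By Lemma~\ref{L1}(1), $X$ meets $Kab$. As $X\not\subseteq Kab$, the set $Kab$ is
not an $\A$-set. By Lemma~\ref{L1}(4), every non-empty $\A$-set $Y\subseteq Ha$
meets $H_0a$. Then $\sg{Y}$ contains $a$, and with it $T$. This shows that
\begin{equation}\label{eq:gen}
P\le\sg{Y}\quad\text{for every non-empty $\A$-set $Y\subseteq Ha$.}
\end{equation}
Consider the $\A$-subgroup $L=K\cap\rad(T')$.

\begin{claim1}
$P\le L$.
\end{claim1}

Suppose that $P\not\le K$. Let $Q$ be the Sylow $p$-subgroup of $H_0$ and let
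$q=|Q|$. Then $Q\cap K=1$, since $Q$ is cyclic. For $d\in X_1\setminus X_0$ we have
$Qd\cap K=\{d\}$, so
$$
|X\cap Qdab|=|X\cap Qda|+1.
$$
One of these two intersections has size prime to $p$. As the fibres of
$x\mapsto x^q$ are the $Q$-cosets, $X^{[q]}$ is non-empty. It lies in $Ha$ and
generates a group of order prime to $p$, contrary to \eqref{eq:gen}. Hence
$P\le K$.

By \eqref{eq:gen} and Lemma~\ref{L2}, $T'_1$ is a union of $P$-cosets, so
$(T')^{[p]}\subseteq H_0a$. If $(T')^{[p]}$ is empty, then $P\le\rad(T')$.
Otherwise $Ka$ is an $\A$-set by Lemma~\ref{L1}(4), and so it is disjoint from
$T'$. Then $T'_0=T'_1\setminus K$ by Lemma~\ref{L1}(1), and again $P\le\rad(T')$.
This proves Claim~1.

\begin{claim2}
A basic set $Z\subseteq Ha$ with $Z_1\not\subseteq Z_0$ contains more than half of
each $L$-coset that it meets.
\end{claim2}

Put $D=D(Z)$. Since $Z$ meets $Kab$, \eqref{eq:cap} gives
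$|Z\cap Kab|\ge|Z\cap Ka|$. As $D\subseteq K$, this means that
$|Z_1\setminus Z_0|\ge|D|/2$. Let $\ell$ be the common size of the non-empty
intersections of $Z$ with the $L$-cosets. Using $Lab\subseteq T'$ and
Lemma~\ref{L1}(3), we get
$$
\frac{|L|\,|D|}{2}\le\sum_{y\in Lab}|Z\cap Dy|=\sum_{d\in D}|Z\cap Ldab|\le
\ell\,|D|.
$$
Since $D\neq\emptyset$ and $|L|$ is odd, $\ell>|L|/2$. This proves Claim~2.
\medskip

Now take $x\in X_0$ and $y\in Px$, and let $Z$ be the basic set containing $ya$. If
$Z_1\subseteq Z_0$, then $xa\in Z$ by Case~1. Otherwise the two claims show that
both $X$ and $Z$ contain more than half of $Lxa$. In either event $Z$ meets $X$, so
$Z=X$ and $y\in X_0$.
\end{proof}

\section{Proof of Theorem~\ref{main2}}\label{sec:2}

Assume now that $n=p^e$ and $T=T'=\{a,ab\}$. Fix a generator $h$ of $H_0$ and write
$(x,i)$ for the element $h^xab^i$ of $Ha$, where $x\in\Z_{p^e}$ and $i\in\Z_2$. Let
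$\nu(x)$ be the largest $v\le e$ such that $p^v$ divides $x$. Let $U$ be the group
of units of $\Z_{p^e}$, and put
$$
U_t=\{u\in U: u\equiv1\!\!\pmod{p^t}\}\qquad(1\le t\le e).
$$
As $p$ is odd, $U_1$ is a cyclic $p$-group, and its subgroups are
$U_1>U_2>\dots>U_e=1$.

The abelian group $\Theta=U\times\Z_2$ acts on $Ha$ by $(u,j)\cdot(x,i)=(ux,i+j)$.
We regard $U$ as a subgroup of $\Theta$. Two elements are in the same orbit exactly
when their first coordinates have the same value of $\nu$. Moreover, $\Theta$
permutes the basic sets in $Ha$. For $U$ this is the multiplier theorem, applied to
odd representatives. For $\Z_2$ it holds because $\{b\}=TT\setminus\{1\}$ is an
$\A$-set.

For $0\le v<e$, let $\Omega_v$ be the stabiliser in $\Theta$ of the basic set
containing $(p^v,0)$. Since $\Theta$ is abelian,
\begin{equation}\label{eq:stab}
\text{$\Omega_v$ is the stabiliser of every basic set containing some $(x,i)$ with
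$\nu(x)=v$.}
\end{equation}
Define $t_v$ by $\Omega_v\cap U_1=U_{t_v}$. Then $t_v\le e-v$, because $U_{e-v}$
fixes $(p^v,0)$.

\begin{lem}\label{L3}
Each $\Omega_v$ contains an element of the form $(m,1)$.
\end{lem}

\begin{proof}
Let $X$ be the basic set containing $(p^v,0)$ and let $Y=\bigcup_{u\in U}u\cdot X$.
The sets $Y_0\setminus Y_1$ and $Y_1\setminus Y_0$ are disjoint, and each is a
union of orbits of $\aut(H_0)$. They have equal size by Lemma~\ref{L1}(3), as
$T=T'$. The orbit sizes are $1,\,p-1,\,p^2-p,\,\dots,\,p^e-p^{e-1}$, and each
exceeds the sum of those before it. Hence both sets are empty. So
$(p^v,1)\in u\cdot X$ for some $u\in U$, and $(u^{-1},1)\in\Omega_v$.
\end{proof}

\begin{lem}\label{L4}
If $v\le e-2$ and $t_v\ge2$, then $\Omega_{v+1}\le\Omega_vU_{t_v-1}$.
\end{lem}

\begin{proof}
Put $t=t_v$, and let $X$ be the basic set containing $(p^v,0)$. If $X$ contains
some $(x,i)$ with $\nu(x)=v+1$, then $\Omega_{v+1}=\Omega_v$ by \eqref{eq:stab}.
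Assume that it does not. Let $X'=(1+p)\cdot X$ and consider the following product
in $G$:
$$
Y=X'(X_0\cup X_1)^{-1}=\big\{((1+p)x-z,\,i) : (x,i),(z,j)\in X\big\}.
$$
This is an $\A$-set. Indeed, either $Xb\cap X=\emptyset$, and then
$X_0\cup X_1=D(X)$; or $Xb=X$, and then $X'b=X'$ and $Y=X'(XT)^{-1}$.

Taking $x=z=p^v$ shows that $(p^{v+1},0)\in Y$. Let $(u,i)\in\Omega_{v+1}$. Then
$Y$ also contains $(up^{v+1},i)$, so
$$
up^{v+1}=(1+p)x-z\quad\text{for some }(x,i),(z,j)\in X.
$$
If $\nu(x)\ne\nu(z)$, the smaller of the two would be $v+1$, which was excluded.
Thus $(z,j)=\theta\cdot(x,i)$ for some $\theta=(w,i+j)\in\Theta$. This $\theta$
stabilises $X$, so $\theta\in\Omega_v$. We now have
$$
up^{v+1}=(1+p-w)x.
$$
Since $\nu(x)\ne v+1$, the factor $1+p-w$ is not a unit, so $w\in U_1$. Then
$w^2=\theta^2\in\Omega_v\cap U_1=U_t$, and $w\in U_t$ because $w$ has odd order. As
$t\ge2$, it follows that $1+p-w=ps$ with $s\in U_{t-1}$.

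From $up^{v+1}=psx$ and $v+1<e$ we get $x=u'p^v$ for a unit $u'$ with
$u\equiv su'\pmod{p^{e-v-1}}$. Since $t\le e-v$, this gives $u\in u'U_{t-1}$.
Finally, $(u',i)\in\Omega_v$, because it maps $(p^v,0)$ to $(x,i)\in X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
The numbers $n_v=v+t_v$ satisfy $n_0\le n_1\le\dots\le n_{e-1}\le e$. Indeed, the
inequality $t_{v+1}\ge t_v-1$ is trivial if $t_v=1$, and otherwise Lemma~\ref{L4}
gives
$$
U_{t_{v+1}}\le\Omega_vU_{t_v-1}\cap U_1=(\Omega_v\cap U_1)U_{t_v-1}=U_{t_v-1}.
$$

Choose units $m_{e-1},\dots,m_0$, in this order, such that $(m_v,1)\in\Omega_v$ for
all $v$ and
$$
p^{v+1}m_{v+1}\equiv p^{v+1}m_v\pmod{p^{n_v}}\qquad(0\le v\le e-2).
$$
If $v=e-1$ or $t_v=1$, then the congruence imposes nothing on $m_v$, and we use
Lemma~\ref{L3}. Otherwise Lemma~\ref{L4} provides $(m_v,1)\in\Omega_v$ with
$m_v\equiv m_{v+1}\pmod{p^{t_v-1}}$, as needed. Since the $n_v$ are non-decreasing,
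these congruences combine to give
\begin{equation}\label{eq:m}
p^km_k\equiv p^km_v\pmod{p^{n_v}}\qquad(0\le v\le k<e).
\end{equation}

For $x=\sum_{k=0}^{e-1}x_kp^k\in\Z_{p^e}$, where $0\le x_k<p$, define
$$
f(x)=\sum_{k=0}^{e-1}m_kx_kp^k.
$$
Let $x\ne y$ and $v=\nu(y-x)$. Then $x_k=y_k$ for $k<v$, so \eqref{eq:m} yields
$$
f(y)-f(x)\equiv m_v(y-x)\pmod{p^{v+t_v}}.
$$
In other words, $f(y)-f(x)=u(y-x)$ for some $u\in m_vU_{t_v}$. In particular, $f$
is a bijection. Also $(u,1)\in\Omega_v$, so by \eqref{eq:stab} the elements
$(y-x,\,i)$ and $(f(y)-f(x),\,i+1)$ lie in the same basic set for each $i\in\Z_2$.
For $x=y$ this is true as well, because $\{a,ab\}$ is a basic set. Thus
$\psi\colon h^xb^i\mapsto h^{f(x)}b^i$ has the required property.
\end{proof}

\section{Proof of Theorem~\ref{main3}}\label{sec:3}

Let $\G=\cay(H,S)$ be connected and non-bipartite. We identify $\G\times K_2$ with
$\cay(G,Sa)$, so that the factor $\Z_2$ of $\aut(\G)\times\Z_2$ is generated by
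$a_r$. Let $A=\aut(\cay(G,Sa))$, and let $\A$ be the S-ring given by
Theorem~\ref{Schur}. The next lemma is the part of \cite[Theorem~1.1]{HK} that we
need.

\begin{lem}\label{L5}
Both $H$ and $Sa$ are $\A$-sets. If $\{a\}$ is a basic set, then $\G$ is stable.
\end{lem}

\begin{proof}
The set $Sa$ is the neighbourhood of $1$. The assumptions on $\G$ make $\cay(G,Sa)$
connected, so $A$ preserves its bipartition $\{H,Ha\}$. This proves the first
statement.

Suppose that $A_1$ fixes $a$, and let $\alpha\in A$. For $x\in G$, the permutation
$x_r\alpha(x^\alpha)_r^{-1}$ lies in $A_1$, so $(xa)^\alpha=x^\alpha a$. Replacing
$\alpha$ by $\alpha a_r$ if necessary, we may assume that $H^\alpha=H$. Two
vertices $x,y$ of $\G$ are adjacent exactly when $x$ and $ya$ are adjacent in
$\cay(G,Sa)$. Hence $\alpha$ restricts to an automorphism of $\G$ and is induced by
it. So $A=\aut(\G)\times\Z_2$.
\end{proof}

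\begin{proof}[Proof of Theorem~\ref{main3}]
Suppose that $\G$ is unstable, and let $T$ be the basic set of $\A$ containing $a$.
By Lemma~\ref{L5}, $T\ne\{a\}$. If $T=\{a,ab\}$, take $\psi$ from
Theorem~\ref{main2}. As $Sa$ is an $\A$-set,
$$
yx^{-1}\in S\iff y^\psi(x^\psi)^{-1}\in Sb\qquad(x,y\in H),
$$
and (2) holds. Otherwise Theorem~\ref{main1} shows that $S\cap H_0$ is a union of
cosets of the subgroup $P$ of order $p$. This set is non-empty, because $\G$ is not
bipartite, and it does not contain $1$. Hence $P\ne H_0$, so $e>1$ and (1) holds.

For the converse, it is enough to find an element of $A$ that does not commute with
$a_r$. Assume (1), and let $N=H_0\sg{ab}$, a subgroup of index $2$ in $G$. Let
$\alpha$ multiply the elements of $N$ by $h$ and fix all other elements. A quotient
$yx^{-1}$ is unchanged by $\alpha$ if it lies in $N$, and is multiplied by
$h^{\pm1}$ if it does not. Since $Sa\setminus N=(S\cap H_0)a$ is invariant under
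multiplication by $h$, we have $\alpha\in A$. It does not commute with $a_r$,
because $1^\alpha=h$ and $a^\alpha=a$.

Assume (2), and let $\psi$ be an isomorphism from $\cay(H,S)$ to $\cay(H,Sb)$. Then
$x^\alpha=x^\psi$ and $(xa)^\alpha=x^\psi ab$, for $x\in H$, define an element
$\alpha\in A$ that does not commute with $a_r$.
\end{proof}

\end{document}
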